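# A short proof of the automorphism theorem for Π-symmetric super-Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vishnyakova computed the automorphism supergroup of the Π-symmetric super-Grassmannian, using non-abelian sheaf cohomology and Onishchik's calculations of the cohomology of its tangent sheaf. We give a short proof that works in one chart. The trace of the Euler operator shows that every vector field is the sum of a fundamental field and an invariant one. Schur's lemma then determines the invariant fields and the automorphisms. Onishchik's description of the vector fields is proved along the way, and we deduce the classification of real structures.

## 1. Introduction

Fix $0<k<n$ and put $m=n-k$. Let $\mathcal M=\Pi\mathrm{Gr}_{n,k}$ be Manin's Π-symmetric super-Grassmannian [M], whose definition is recalled in §2. Its base is the complex Grassmannian $\mathrm{Gr}_{n,k}$. Write $\mathcal O$ for its structure sheaf and $\mathfrak v$ for its Lie superalgebra of global holomorphic vector fields.

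An automorphism $\phi$ acts on functions by $\phi_*=(\phi^{-1})^*$ and on vector fields by $\mathrm{Ad}_\phi u=\phi_*u\phi_*^{-1}$. The *automorphism supergroup* of $\mathcal M$ is the Harish-Chandra pair $(\operatorname{Aut}\mathcal M,\mathfrak v)$ with this action.

Let $\sigma$ be the parity automorphism $f_{\bar0}+f_{\bar1}\mapsto f_{\bar0}-f_{\bar1}$, denoted $\Psi^{st}_{-1}$ in [VB]. It is central in $\operatorname{Aut}\mathcal M$. Let $\mathfrak q_n$ be the Lie superalgebra of matrices
$$C(A,B)=\begin{pmatrix}A&B\\B&A\end{pmatrix},\qquad A,B\in\mathfrak{gl}_n .$$
All groups and algebras are complex, and $A^{\mathsf T}$ is the transpose of $A$.

**Theorem A** ([VB]; the description of $\mathfrak v$ is from [O]).

1. *If $n\ne2k$, then $\operatorname{Aut}\mathcal M=\mathrm{PGL}_n\times\{1,\sigma\}$ and $\mathfrak v\cong\mathfrak q_n/\langle1_{2n}\rangle$.*

2. *If $n=2k\ge4$, then $\operatorname{Aut}\mathcal M=\mathrm{PGL}_n\rtimes\{1,\Theta,\sigma,\sigma\Theta\}$ and $\mathfrak v\cong\mathfrak q_n/\langle1_{2n}\rangle$. Here*
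$$\Theta^2=\sigma,\qquad \Theta g\Theta^{-1}=(g^{\mathsf T})^{-1},\qquad \mathrm{Ad}_\Theta\, C(A,B)=-C(A^{\mathsf T},iB^{\mathsf T}).$$

3. *If $(n,k)=(2,1)$, then $\operatorname{Aut}\mathcal M=\mathrm{PGL}_2\times\mathbb C^*$ and $\mathfrak v=\mathfrak g\rtimes\langle N\rangle$. Here $N$ is the grading operator of*
$$\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1\cong\mathfrak q_2/\langle1_4\rangle,$$
*where $\mathfrak g_0=\mathfrak{sl}_2$, $\mathfrak g_{-1}$ is its adjoint module, $\mathfrak g_1=\langle D\rangle$, $[\mathfrak g_0,D]=0$, and $[D,\cdot]:\mathfrak g_{-1}\to\mathfrak g_0$ is the identity of $\mathfrak{sl}_2$. The group fixes $N$, and the element $\phi_\alpha$ given by $\alpha\in\mathbb C^*$ acts on $\mathfrak g_j$ by $\alpha^j$.*

*In all cases $\mathrm{PGL}_n$ acts on $\mathfrak q_n/\langle1_{2n}\rangle$ by conjugation, and $\sigma$ acts by $+1$ on even fields and by $-1$ on odd fields.*

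This is the main theorem of [VB]. The other theorem stated in the introduction of [VB], the classification of real structures, is Theorem B in §5.

### The known proof

The algebra $\mathfrak v$ was found by Onishchik [O], as part of a cohomological study of all supermanifolds whose retract is given by the holomorphic forms on an irreducible compact Hermitian symmetric space. The later papers [V] and [VB] quote this result.

To find the group, [VB] uses:

- Green's classification of supermanifolds by non-abelian $H^1$, together with a cohomological lifting criterion;
- a normal form for lifts of homotheties;
- the Borel–Weil–Bott theorem and the automorphism group of $\mathrm{Gr}_{n,k}$;
- further results of [O]: the non-splitness of $\mathcal M$, vanishing theorems for $H^0$ and $H^1$ of the graded tangent sheaf, and the action of duality on an explicit Dolbeault representative of the obstruction class.

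I know of no other proof.

### What is new

The new contribution is the proof, which uses none of these results. Its core is §§3–4. Apart from linear algebra and Schur's lemma, it needs three textbook facts.

- **(F1)** The holomorphic sections of a vector bundle on a compact complex manifold form a finite-dimensional space. Hence $\dim\mathfrak v<\infty$: the powers of the ideal generated by odd functions give a finite filtration of the tangent sheaf whose quotients are vector bundles on $\mathrm{Gr}_{n,k}$.
- **(F2)** The Lie algebra $\mathfrak{sl}_n$ is simple, and its finite-dimensional modules are completely reducible [J, Ch. III–IV].
- **(F3)** Every automorphism of $\mathfrak{sl}_n$ has the form $A\mapsto gAg^{-1}$ or $A\mapsto-gA^{\mathsf T}g^{-1}$. For $n=2$ the first form suffices [J, Ch. IX].

The notation $X+\Xi$ used below is a familiar device for the queer supergroup, and grading vector fields by an Euler field is classical. The automorphism $\Theta$ and the twisted transposition that defines it are taken from [VB].

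## 2. The evident symmetries

### 2.1. The supermanifold

By definition, $\mathcal M$ has one chart for each $k$-element subset $I\subset\{1,\dots,n\}$. Its coordinate matrix is $\begin{pmatrix}X_I&\Xi_I\\ \Xi_I&X_I\end{pmatrix}$, with blocks of size $n\times k$. The rows $I$ of $X_I$ form the identity matrix and the rows $I$ of $\Xi_I$ are zero. The other entries of $X_I$ are even coordinates, and the other entries of $\Xi_I$ are odd coordinates. To change charts, one multiplies on the right by the inverse of the submatrix that is to become the identity.

The assignment
$$\begin{pmatrix}X&\Xi\\ \Xi&X\end{pmatrix}\longmapsto X+\Xi\qquad(X\text{ even},\ \Xi\text{ odd})$$
is bijective and respects products. So the definition can be restated as follows. A morphism from a supermanifold $S$ to $\mathcal M$ is given locally by an $n\times k$ matrix $P$ over $\mathcal O_S$ whose reduction has rank $k$, taken up to right multiplication by $\mathrm{GL}_k(\mathcal O_S)$. Here $\mathcal O_S$ is treated simply as a sheaf of associative rings: matrix entries need not be homogeneous.

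The group $\mathrm{GL}_n(\mathcal O_S(S))$ acts on these $S$-points by $P\mapsto gP$. In particular, $\mathrm{PGL}_n$ acts on $\mathcal M$.

We work in the chart $U$ where
$$P=\begin{pmatrix}Z\\1_k\end{pmatrix},\qquad Z=X+\Xi,$$
and $X=(x_{pq})$, $\Xi=(\xi_{pq})$ have size $m\times k$. Its base $\mathbb C^{mk}$ is dense in $\mathrm{Gr}_{n,k}$, so vector fields and automorphisms are determined by their restrictions to $U$. A block matrix $\begin{pmatrix}a&b\\c&d\end{pmatrix}$ acts by
$$Z\mapsto(aZ+b)(cZ+d)^{-1}.\tag{1}$$
Operators on functions are applied to matrices entry by entry.

### 2.2. Fundamental vector fields

Let $A=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\mathfrak{gl}_n$. Define a global even field $v_A$ and a global odd field $w_A$ by the following equations, taken modulo $\varepsilon^2$:
$$(1+\varepsilon A)_*=1+\varepsilon v_A\quad(\varepsilon\text{ even}),\qquad (1+\varepsilon A)_*=1+\varepsilon w_A\quad(\varepsilon\text{ odd}).$$
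By (1), the inverse matrix $1-\varepsilon A$ sends $Z$ to $Z+Z\varepsilon(cZ+d)-\varepsilon(aZ+b)$. Moving $\varepsilon$ to the left gives
$$\begin{aligned}v_A(Z)&=(X+\Xi)(cZ+d)-(aZ+b),\\ w_A(Z)&=(X-\Xi)(cZ+d)-(aZ+b).\end{aligned}\tag{2}$$
The values on $X$ and $\Xi$ are obtained by separating parities.

By construction, $\mathrm{Ad}_gv_A=v_{gAg^{-1}}$ and $\mathrm{Ad}_gw_A=w_{gAg^{-1}}$ for $g\in\mathrm{PGL}_n$. Differentiating gives the first two of the relations
$$[v_A,v_B]=v_{[A,B]},\qquad[v_A,w_B]=w_{[A,B]},\qquad[w_A,w_B]=-v_{AB+BA}.\tag{3}$$
For the third, take odd parameters $\varepsilon,\delta$. The group commutator of $1+\varepsilon A$ and $1+\delta B$ is $1+\varepsilon\delta(AB+BA)$, while that of $1+\varepsilon w_A$ and $1+\delta w_B$ is $1-\varepsilon\delta[w_A,w_B]$.

Thus $C(A,B)\mapsto v_A+iw_B$ is a homomorphism $\mathfrak q_n\to\mathfrak v$. Setting $\Xi=0$ in (2) shows that $v_A$ or $w_A$ can vanish only when $A$ is scalar. Also $v_1=0$, whereas $w_1(Z)=-2\Xi\neq0$. So the image $\mathfrak g$ and its even part $\mathfrak s$ satisfy
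$$\mathfrak g\cong\mathfrak q_n/\langle1_{2n}\rangle,\qquad \mathfrak s=\{v_A\}\cong\mathfrak{sl}_n.$$

We read off the following fields from (2).

- The block $b$ gives all constant fields: $\partial/\partial x_{pq}\in\mathfrak s$ and $\partial/\partial\xi_{pq}\in\mathfrak g$.
- The blocks $a,d$ give the fields in $\mathfrak s$ with $X\mapsto Xd-aX$ and $\Xi\mapsto\Xi d-a\Xi$. One of them is the Euler field
$$E=\sum x_{pq}\frac{\partial}{\partial x_{pq}}+\sum\xi_{pq}\frac{\partial}{\partial\xi_{pq}}.$$
- The block $c$ gives a field $Q_c\in\mathfrak s$ with
$$Q_c(X)=XcX+\Xi c\,\Xi.\tag{4}$$
- The odd field $D=-\frac12w_1=\sum\xi_{pq}\,\partial/\partial x_{pq}$ lies in $\mathfrak g$. It commutes with $\mathfrak s$ by (3).

As $c$ runs over the matrix units, the entries of $\Xi c\,\Xi$ run over all products of two odd coordinates. If $n>2$, there are at least two odd coordinates. Hence
$$n>2\quad\Longrightarrow\quad\Xi c\,\Xi\ne0\ \text{ for some }c.\tag{5}$$

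### 2.3. Duality when $n=2k$

For a matrix $P=P_{\bar0}+P_{\bar1}$ over $\mathcal O_S$, put $P^\dagger=P_{\bar0}^{\mathsf T}+iP_{\bar1}^{\mathsf T}$. Since odd elements anticommute,
$$(PP')^\dagger=P'^\dagger P^\dagger,\qquad P^{\dagger\dagger}=P_{\bar0}-P_{\bar1}.$$

Let $P$ represent an $S$-point of $\mathcal M$. The row vectors $r$ with $rP=0$ form a locally free left module of rank $m=k$. Indeed, in the chart $U$ the rows of $(1_k,\,-Z)$ are a basis, and the other charts are the same up to a permutation. Let $R$ be a matrix whose rows form a local basis. It is unique up to left multiplication by $\mathrm{GL}_k(\mathcal O_S)$. Therefore $\Theta(P)=R^\dagger$ is a well-defined $S$-point, natural in $S$, and we obtain a morphism $\Theta:\mathcal M\to\mathcal M$. On $U$ it is
$$\begin{pmatrix}X+\Xi\\1_k\end{pmatrix}\longmapsto\begin{pmatrix}1_k\\-X^{\mathsf T}-i\,\Xi^{\mathsf T}\end{pmatrix}.\tag{6}$$

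From $P^\dagger R^\dagger=0$ we get $\Theta^2(P)=P^{\dagger\dagger}$. Replacing $P$ by $gP$ replaces $R$ by $Rg^{-1}$. Hence $\Theta$ is an automorphism, and
$$\Theta^2=\sigma,\qquad\Theta g\Theta^{-1}=(g^\dagger)^{-1}\quad\text{for }g\in\mathrm{GL}_n(\mathcal O_S(S)).$$
Taking $g=1+\varepsilon A$ gives $\mathrm{Ad}_\Theta v_A=-v_{A^{\mathsf T}}$ and $\mathrm{Ad}_\Theta w_A=-iw_{A^{\mathsf T}}$. This proves all the formulas for $\Theta$ in Theorem A(2).

### 2.4. Homotheties when $n=2$

Now $Z=x+\xi$, and (1) reads $x+\xi\mapsto g(x)+g'(x)\xi$, where $g(x)$ is the Möbius transformation. The change of chart is the case $g(x)=1/x$. These formulas are linear in $\xi$. So for each $\alpha\in\mathbb C^*$ there is a global automorphism $\phi_\alpha$, commuting with $\mathrm{PGL}_2$, such that
$$(\phi_\alpha)_*x=x,\qquad(\phi_\alpha)_*\xi=\alpha\xi.$$
The generator $N=\xi\,\partial_\xi$ of this action is a global field fixed by $\mathrm{PGL}_2\times\mathbb C^*$. It is not in $\mathfrak g$, because it is even and $\mathfrak s$ has trivial centre.

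For traceless $A$, put $f=cx^2+(d-a)x-b$. Then (2) gives
$$w_A=f\,\partial_\xi,\qquad v_A=f\,\partial_x+f'\xi\,\partial_\xi,\qquad D=\xi\,\partial_x.$$
These fields have $\operatorname{ad}N$-eigenvalues $j=-1,0,1$ respectively, and $\phi_\alpha$ multiplies them by $\alpha^j$. By (3), $[D,w_A]=v_A$. So $\mathfrak g\rtimes\langle N\rangle$ has the structure described in Theorem A(3).

It remains to prove that there are no other vector fields or automorphisms.

## 3. Two lemmas

Let $\mathfrak v^{\mathfrak s}$ be the space of global vector fields that commute with $\mathfrak s$.

**Lemma 1.** $\mathfrak v=\mathfrak g+\mathfrak v^{\mathfrak s}$.

*Proof.* Expand $u\in\mathfrak v$ on $U$ as $u=\sum_{j\ge0}u_j$, where the coefficients of $u_j$ are homogeneous of total degree $j$ in $(x,\xi)$. Then $[E,u_j]=(j-1)u_j$.

By (F1), the operator $\operatorname{ad}E$ on $\mathfrak v$ is annihilated by a nonzero polynomial $\chi$. Thus $u_j=0$ unless $\chi(j-1)=0$, and $\mathfrak v$ embeds in a space of polynomial fields of bounded degree. It follows that $\operatorname{ad}E$ is diagonalizable on $\mathfrak v$, with eigenvalues in $\{-1,0,1,\dots\}$.

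The eigenvectors with eigenvalue $-1$ are constant fields, and these lie in $\mathfrak g$. Therefore $E$ acts on the $\mathfrak s$-module $\mathfrak v/\mathfrak g$ diagonalizably, with nonnegative eigenvalues. Its trace there is zero, because $E\in\mathfrak s=[\mathfrak s,\mathfrak s]$. Hence $E$ acts by zero.

Since $\mathfrak s$ is simple, all of $\mathfrak s$ acts by zero on $\mathfrak v/\mathfrak g$. By (F2), $\mathfrak g$ has an $\mathfrak s$-stable complement in $\mathfrak v$. This complement is isomorphic to $\mathfrak v/\mathfrak g$, so it lies in $\mathfrak v^{\mathfrak s}$. ∎

**Lemma 2.** *Let $T:\mathcal O(U)\to\mathcal O(U)$ be a linear operator commuting with $\mathfrak s$. Then there are $\alpha,\beta\in\mathbb C$ such that*
$$T(X)=T(1)\,X+\beta\,\Xi,\qquad T(\Xi)=\alpha\,\Xi.$$

*Proof.* The operator $T$ preserves $\ker(E-1)=\langle x_{pq}\rangle\oplus\langle\xi_{pq}\rangle$. The blocks $a,d$ make each summand an irreducible $\mathfrak{gl}_m\oplus\mathfrak{gl}_k$-module, namely $(\mathbb C^m)^*\otimes\mathbb C^k$. The map $x_{pq}\mapsto\xi_{pq}$ is an isomorphism between them. By Schur's lemma,
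$$T(X)=\lambda X+\beta\,\Xi,\qquad T(\Xi)=\gamma X+\alpha\,\Xi$$
for some scalars $\lambda,\beta,\gamma,\alpha$. Since $T$ commutes with $\partial/\partial x_{11}$, we get $\lambda=T(1)$ and $\gamma=0$. ∎

## 4. Proof of Theorem A

**Step 1: vector fields.** Let $u\in\mathfrak v^{\mathfrak s}$. Since $u(1)=0$, Lemma 2 gives
$$u=\beta D+\alpha N\ \text{ on }U,\qquad\text{where } N=\sum\xi_{pq}\frac{\partial}{\partial\xi_{pq}}.$$
Both $u$ and $D$ commute with $Q_c$, so (4) gives
$$0=\alpha[N,Q_c](X)=2\alpha\,\Xi c\,\Xi\qquad\text{for all }c.$$
If $n>2$, then $\alpha=0$ by (5), so $u\in\mathfrak g$. Lemma 1 now gives $\mathfrak v=\mathfrak g$. If $n=2$, Lemma 1 and §2.4 give $\mathfrak v=\mathfrak g\rtimes\langle N\rangle$.

In both cases $\mathfrak s=[\mathfrak v_{\bar0},\mathfrak v_{\bar0}]$. Hence every automorphism of $\mathcal M$ preserves $\mathfrak s$. Put
$$K=\ker\big(\mathrm{Ad}:\operatorname{Aut}\mathcal M\to\operatorname{Aut}\mathfrak s\big).$$
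Since $\mathrm{PGL}_n$ acts faithfully on $\mathfrak{sl}_n$, we have $K\cap\mathrm{PGL}_n=1$.

**Step 2: reduction to $K$.** For a subspace $0\ne W\subsetneq\mathbb C^n$, put $\mathfrak p_W=\{v_A:AW\subset W\}$. This subalgebra determines $W$, because $W$ is the only nonzero proper subspace invariant under all these matrices $A$.

For $W\in\mathrm{Gr}_{n,k}$, the subalgebra $\mathfrak p_W$ consists of the fields in $\mathfrak s$ that vanish at the point $W$. So an automorphism $\phi$ with underlying map $\phi_0$ satisfies
$$\mathrm{Ad}_\phi\,\mathfrak p_W=\mathfrak p_{\phi_0(W)}.\tag{7}$$

Apply (F3) to the action of $\phi$ on $\mathfrak s$.

- If $\phi$ acts by $A\mapsto gAg^{-1}$, then $\phi\in gK$. For $n=2$ this always holds.
- If $\phi$ acts by $A\mapsto-gA^{\mathsf T}g^{-1}$, then it sends $\mathfrak p_W$ to $\mathfrak p_{gW^\perp}$, where $\perp$ refers to the standard bilinear form. By (7), $\phi_0(W)=gW^\perp$. Comparing dimensions gives $n=2k$, and then $\phi\in g\Theta K$ by §2.3.

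**Step 3: the group $K$.** Let $\phi\in K$. By (7), $\phi_0$ is the identity. Thus $\phi_*$ is an automorphism of $\mathcal O(U)$ commuting with $\mathfrak s$. It fixes $1$ and preserves parity, so Lemma 2 gives
$$\phi_*X=X,\qquad\phi_*\Xi=\alpha\,\Xi,\qquad\alpha\in\mathbb C^*.$$
By (4), the identity $\phi_*Q_c(X)=Q_c(\phi_*X)$ reads
$$(\alpha^2-1)\,\Xi c\,\Xi=0.$$
If $n>2$, then $\alpha=\pm1$ by (5), so $K=\{1,\sigma\}$. If $n=2$, then $K=\{\phi_\alpha\}\cong\mathbb C^*$ by §2.4. In both cases $K$ commutes with $\mathrm{PGL}_n$.

**Conclusion.** If $n\ne2k$ or $n=2$, Steps 2 and 3 give $\operatorname{Aut}\mathcal M=\mathrm{PGL}_n\times K$.

If $n=2k\ge4$, they give $\operatorname{Aut}\mathcal M=\mathrm{PGL}_n\cdot\langle\Theta\rangle$. The group $\langle\Theta\rangle$ has order $4$ and normalizes $\mathrm{PGL}_n$. It meets $\mathrm{PGL}_n$ trivially, because each of its nontrivial subgroups contains $\sigma\in K$. So the product is semidirect.

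In each case we have a complex Lie group acting holomorphically on $\mathcal M$, with Lie algebra $\mathfrak v_{\bar0}$. Its action on $\mathfrak v$ was computed in §2. This identifies the Harish-Chandra pair and proves Theorem A. ∎

**Remark.** Onishchik's theorem that $\mathcal M$ is non-split for $n>2$ follows from Step 1. A splitting would give a grading operator, which is a nonzero even vector field vanishing at every point of the base. There is no such field in $\mathfrak s$.

## 5. Real structures

As in [VB], a *real structure* is an involutive automorphism of the $\mathbb Z/2$-graded ringed space $\mathcal M$ that is conjugate-linear on $\mathcal O$. Two real structures are *equivalent* if they are conjugate under $\operatorname{Aut}\mathcal M$.

The transition functions of $\mathcal M$ have real coefficients. So there is a standard real structure $\mu^o$, given in every chart by $\sum f_L(x)\xi^L\mapsto\sum\overline{f_L(\bar x)}\,\xi^L$.

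Let $c_r\in\mathrm{PGL}_n$ be the class of $\operatorname{diag}(-1_r,1_{n-r})$. For even $n$, let $c_J$ be the class of $\operatorname{diag}(J,\dots,J)$, where $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$.

**Theorem B** ([VB]). *The equivalence classes of real structures on $\mathcal M$ are as follows.*

| Case | Number | Representatives |
|---|---|---|
| $n$ odd | $2$ | $\mu^o,\ \sigma\mu^o$ |
| $n$ even, $n\ne2k$ | $4$ | $\mu^o,\ \sigma\mu^o,\ c_J\mu^o,\ c_J\sigma\mu^o$ |
| $n=2k\ge4$ | $k+3$ | $\mu^o,\ c_J\mu^o,\ c_r\Theta\mu^o\ (0\le r\le k)$ |
| $(n,k)=(2,1)$ | $2$ | $\mu^o,\ c_J\mu^o$ |

The deduction from Theorem A is Borovoi's computation in the appendix to [VB], written here in terms of matrices.

*Proof.* Write $\operatorname{Aut}\mathcal M=\mathrm{PGL}_n\rtimes F$, where $F$ is $\{1,\sigma\}$, $\langle\Theta\rangle$ or $\mathbb C^*$. The automorphism $\bar\phi=\mu^o\phi\mu^o$ is obtained by conjugating the constants in the coordinate formulas for $\phi$. On $\mathrm{PGL}_n$ this is ordinary complex conjugation. Also $\bar\sigma=\sigma$ and $\bar\phi_\alpha=\phi_{\bar\alpha}$, and (6) gives $\bar\Theta=\sigma\Theta=\Theta^{-1}$.

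Every real structure can be written uniquely as $gf\mu^o$ with $g\in\mathrm{PGL}_n$ and $f\in F$. Being an involution forces $f\bar f=1$. Conjugation by $he$, with $h\in\mathrm{PGL}_n$ and $e\in F$, replaces $f$ by $fe\bar e^{-1}$. So $f$ can be brought to exactly one of the following values:

- $1$ or $\sigma$, if $F=\{1,\sigma\}$;
- $1$ or $\Theta$, if $F=\langle\Theta\rangle$;
- $1$, if $F=\mathbb C^*$.

This value is preserved only when $e=\bar e$. Such an $e$ is central in $\operatorname{Aut}\mathcal M$ and commutes with $\mu^o$, so conjugation by it has no effect. It remains to classify $g$, for each listed $f$, under conjugation of $gf\mu^o$ by $h\in\mathrm{PGL}_n$. Let $G\in\mathrm{GL}_n$ represent $g$.

*Case $f\in\{1,\sigma\}$.* The involution condition is $g\bar g=1$, and the equivalence is $g\sim hg\bar h^{-1}$. We have $G\bar G=\lambda1_n$. Then also $\bar GG=\lambda1_n$, so $\lambda$ is real. Its sign is an invariant of the class, and after rescaling $G$ we may assume $\lambda=\pm1$.

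The map $y\mapsto G\bar y$ is then a real structure on $\mathbb C^n$ if $\lambda=1$, and a quaternionic structure if $\lambda=-1$. Each is unique up to isomorphism, and the second exists exactly when $n$ is even. This gives the class $g=1$ and, for even $n$, the class $g=c_J$.

*Case $f=\Theta$.* The involution condition is $g=\bar g^{\mathsf T}$, and the equivalence is $g\sim hg\bar h^{\mathsf T}$. We have $\bar G^{\mathsf T}=\lambda G$, which forces $|\lambda|=1$. Multiplying $G$ by a square root of $\lambda$ makes it Hermitian, and a Hermitian representative is unique up to a nonzero real factor.

By Sylvester's law of inertia, the classes correspond to the unordered signatures $\{r,2k-r\}$. They are represented by $c_0,\dots,c_k$.

Combining the two cases gives the table. ∎
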